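\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\eps{\varepsilon}
\def\Hs{{\mathcal H}}
\DeclareMathOperator{\dv}{div}

\title{Convergence of the two dimensional smectic flow to its convexification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one dimension, the fourth order regularization of a forward-backward diffusion equation converges, for well prepared data, to the gradient flow of the convexified energy. We study this question for non-convex functions of the gradient in several variables. We prove convergence for the two dimensional smectic energy $\frac12\int(u_x+\frac12u_y^2)^2+\eps^2u_{yy}^2$, for all times and for every limit datum of finite energy. We also obtain an algebraic rate, and we identify the limit equation in the region under tension for data that are not well prepared. The main step is a lower bound for the slope of the energy, which we derive from two Kato inequalities. Conversely, for coercive potentials with a bounded unstable set in dimension $d\ge2$, we show that convergence fails unless the potential has, up to an affine function, a closed hypersurface of wells. The smectic energy is the small angle model of this exceptional case in the plane.
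\end{abstract}

\section{Introduction}
Let $W:\R^d\to\R$ be a smooth non-convex potential. The equation $\partial_tu=\dv DW(\nabla u)$ is ill posed, and a classical way to give it a meaning is to solve
\begin{equation}\label{eq:DG}
\partial_tu=\dv DW(\nabla u)-\eps^2\Delta^2u
\end{equation}
and let $\eps\to0^+$. The natural candidate for the limit is
\begin{equation}\label{eq:DGlimit}
\partial_tu=\dv DW^{**}(\nabla u),
\end{equation}
where $W^{**}$ is the convex envelope of $W$. For $d=1$, Bellettini, Bertini, Mariani and Novaga \cite{BBMN} proved that this candidate is correct for a large class of potentials, provided that the data are well prepared, that is, their energies converge to the relaxed energy of their limit. Their result is stated for $u_x$, which solves the Cahn-Hilliard equation. For $d\ge2$ we know of no earlier convergence theorem of this kind, for any non-convex function of $\nabla u$.

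Our main result is such a theorem for the gradient flow of the two dimensional smectic energy
\begin{equation}\label{eq:Eeps}
E^\eps[u]=\frac12\int_{\T^2}a[u]^2+\eps^2u_{yy}^2\;dx\,dy,\qquad a[u]=u_x+H(u_y).
\end{equation}
Here $H$ is uniformly convex, and $H(q)=q^2/2$ is the physical case. The flow is
\begin{equation}\label{eq:flow}
\partial_tu=a[u]_x+\big(H'(u_y)\,a[u]\big)_y-\eps^2u_{yyyy}.
\end{equation}
Its second order part fails to be parabolic wherever $a[u]<0$. We prove (Theorem~\ref{thm:conv}) that well prepared solutions converge, for all times, to the solution of
\begin{equation}\label{eq:limit}
\partial_tu=T_x+\big(H'(u_y)\,T\big)_y,\qquad T=\big(u_x+H(u_y)\big)_+,
\end{equation}
which is \eqref{eq:DGlimit} for $W(p)=\frac12(p_1+H(p_2))^2$. We assume no regularity of the limit or of the free boundary $\partial\{T>0\}$.

Some special structure is necessary. We show (Theorem~\ref{thm:obstruction}) that the one dimensional theorem is false in general for $d\ge2$. For a superlinear potential with $\{W>W^{**}\}$ bounded, it can only hold if $W$, minus an affine function, attains its minimum on the whole boundary of a convex body. The energy \eqref{eq:Eeps} is the small angle model of planar energies with such a ring of wells (see Section~\ref{sec:motivation}).

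The limit $\eps\to0$ in \eqref{eq:DG} has a long history. Slemrod \cite{Slemrod} obtained measure valued limits. Demoulini \cite{Demoulini} showed that a different approximation, implicit time discretization, leads to \eqref{eq:DGlimit}. De Giorgi \cite{DeGiorgi} conjectured that the limit exists for the Perona-Malik potential on the line, and also raised the question in higher dimension. Caselli, Freguglia and Picenni \cite{CFP} recently proved convergence along subsequences for $d=1$, and they describe the higher dimensional question as far out of reach. The arguments of \cite{BBMN} and \cite{CFP} use the fact that on a line the dissipation controls the flux in $H^1$, so that locally the slope solves an ordinary differential equation with an almost constant right hand side. In the plane the dissipation controls only the divergence of the flux.

Like \cite{BBMN}, we follow the scheme of Sandier and Serfaty \cite{SS}, which reduces convergence to a lower bound for the slope of $E^\eps$ (Theorem~\ref{thm:slope}). We start from the Bogomolny quantities $a[u]\pm\eps u_{yy}$. They underlie the exact solutions of Brener and Marchenko \cite{BM} and of Santangelo and Kamien \cite{SK}, and the link with the KPZ equation found by Golubovi\'c and Wang \cite{GW}. For the analysis of \eqref{eq:Eeps} at energies of order $\eps$, see Novack and Yan \cite{NY}. If $x$ is viewed as a time variable, one of these quantities solves a forward Fokker-Planck equation and the other a backward one. Kato's inequality \cite{Kato} then gives two differential inequalities for their positive parts, in opposite directions. We test them with smooth versions of the positive and negative parts of $v-u$, where $v$ is a competitor, as in the uniqueness argument of Lasry and Lions for mean field games \cite{LL}. For a smoothing of Cole-Hopf type at scale $\eps$, every term that is not small has a good sign.

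We do not prove convergence for the isotropic equation \eqref{eq:DG} with $W=(|p|^2-1)^2$, or for three dimensional smectics. In both cases a Gaussian curvature term enters the Fokker-Planck equations, and we cannot control it. Our results also say nothing about the Perona-Malik potential.

The rest of this section describes the model. Section~\ref{sec:notation} fixes the setting and Section~\ref{sec:results} states the results. Section~\ref{sec:prelim} proves the comparison inequality on which the positive results rest. Sections~\ref{sec:slope} to~\ref{sec:obstruction} prove the four theorems. Appendix~\ref{ap:convex} recalls what we need about convex gradient flows, and Appendix~\ref{ap:existence} solves \eqref{eq:flow} for fixed $\eps$.

\subsection{Motivation}\label{sec:motivation}
A layered medium can be described by a phase $U(X,Y)$ whose level sets are the layers. The simplest rotation invariant energy density is that of Aviles and Giga,
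$$
\frac12\Big(\frac{|\nabla U|^2-1}{2}\Big)^2+\frac{\ell^2}{2}(\Delta U)^2,
$$
which also appears in the regularized Cross-Newell theory of stripe patterns \cite{EINP}. For layers that make small angles of order $\kappa$ with the $Y$ axis, put $U=X+\kappa u(\kappa X,Y)$ and $\ell=\kappa\eps$. The density becomes
$$
\frac{\kappa^4}{2}\Big[\big(u_x+\tfrac12u_y^2+\tfrac{\kappa^2}2u_x^2\big)^2+\eps^2(u_{yy}+\kappa^2u_{xx})^2\Big],
$$
and its leading order as $\kappa\to0$ is \eqref{eq:Eeps}.

The medium can remove a negative strain $a[u]$ by wrinkling the layers, at a cost that vanishes with $\eps$. It cannot remove a positive strain. By analogy with a thin sheet, we call $T=a[u]_+$ the tension. Theorem~\ref{thm:conv} says that wrinkles which store no energy initially never come to store any, so they do not affect the macroscopic motion.

\begin{remark}
If $H(q)=q^2/2$ and $u=-x/2+\gamma(t,y)$, then $q=u_y$ solves the one dimensional Cahn-Hilliard equation with potential $(q^2-1)^2/8$. Theorem~\ref{thm:conv} therefore contains the convergence theorem of \cite{BBMN} for the quartic double well and smooth approximating data, and adds a rate to it.
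\end{remark}

\section{Notation and Assumptions}\label{sec:notation}
We write $\T^2=\R^2/\Z^2$ and $s_\pm=\max(\pm s,0)$. The norm and scalar product of $L^2(\T^2)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We fix a mean slope $(\lambda,\mu)\in\R^2$ and work in the affine Hilbert space
$$
X=\{\lambda x+\mu y+\tilde u:\ \tilde u\in L^2(\T^2)\}.
$$
Differences and derivatives of elements of $X$ are periodic. Constants $C$ may depend on $H$, $\lambda$, $\mu$, an energy bound $M$ and a time horizon $\tau$. Outside Appendix~\ref{ap:existence} they do not depend on $\eps\in(0,1]$.

\subsection{Assumptions on $H$}
We assume that $H\in C^\infty(\R)$ and that
\begin{equation}\label{eq:H}
1\le H''\le\Lambda<\infty.
\end{equation}
Any positive lower bound can be reduced to $1$ by multiplying $u$ by a constant. The convex envelope of $W(p)=\frac12(p_1+H(p_2))^2$ is
$$
W^{**}(p)=\tfrac12(p_1+H(p_2))_+^2.
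$$
Indeed, this function is convex and below $W$, and every $p$ at which the two differ lies on a vertical segment joining two zeros of $W$.

\subsection{The functionals $E^\eps$ and $E^{**}$}
We call $u\in X$ \emph{regular} if $u_{xx},u_{yyyy}\in L^2(\T^2)$. Then $u,u_x,u_y,u_{yy}$ are continuous and $u_{xy},u_{xyy},u_{yyy}\in L^2$ (see Appendix~\ref{ap:existence}). For regular $u$, minus the $L^2$ gradient of $E^\eps$ is
$$
f^\eps[u]=a[u]_x+\big(H'(u_y)a[u]\big)_y-\eps^2u_{yyyy}\in L^2(\T^2).
$$

For any $u\in X$ with $u_y\in L^2$, $a[u]$ is a distribution on $\T^2$, and we set
$$
E^{**}[u]=\inf\big\{\tfrac12\|S\|^2:\ S\in L^2(\T^2),\ S\ge0,\ a[u]\le S\big\}.
$$
We put $E^{**}[u]=+\infty$ if there is no such $S$ or if $u_y\notin L^2$. If $E^{**}[u]<\infty$, then $a[u]$ is a measure with non-positive singular part. The smallest admissible $S$ is then the positive part of its density, which we denote by $T[u]$. Thus $E^{**}[u]=\frac12\|T[u]\|^2$, and this equals $\int W^{**}(\nabla u)$ when $u_x\in L^1$. In particular $E^{**}\le E^\eps$. Functions of finite relaxed energy may have downward jumps in $x$.

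\begin{lemma}\label{lem:relaxed}
\begin{enumerate}
\item[(i)] If $E^{**}[u]\le M$, then $\|u_y\|\le C$ and $u_x$ is a measure of total variation at most $C$.
\item[(ii)] If $\rho$ is an even, compactly supported probability measure on $\R^2$ and $u_y\in L^2$, then $a[u*\rho]\le a[u]*\rho$ and $E^{**}[u*\rho]\le E^{**}[u]$.
\item[(iii)] $E^{**}$ is convex and lower semicontinuous on $X$.
\item[(iv)] Every $\xi\in\partial E^{**}[u]$ satisfies $-\xi=T[u]_x+(H'(u_y)T[u])_y$ in the sense of distributions.
\item[(v)] If $E^{**}[u]<\infty$, there are smooth $u^\eps\to u$ in $X$ with $E^\eps[u^\eps]\to E^{**}[u]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Testing $a[u]\le T[u]$ with $1$ gives $\lambda+\int H(u_y)\le\sqrt{2M}$. Since $H(q)\ge q^2/4-C$, this bounds $\|u_y\|$. The non-negative measure $T[u]-H(u_y)-u_x$ then has bounded mass, which proves (i). Part (ii) is Jensen's inequality.

Convexity of $E^{**}$ follows from that of $H$. Let $u_k\to u$ with $E^{**}[u_k]$ bounded. Along a subsequence, $\partial_yu_k\rightharpoonup u_y$ and $T[u_k]\rightharpoonup S$ in $L^2$. For a test function $\phi\ge0$, the map $q\mapsto\int\phi H(q)$ is weakly lower semicontinuous. Hence $a[u]\le S$, and (iii) follows.

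For $\phi\in C^\infty(\T^2)$ we have $a[u+s\phi]-a[u]=s(\phi_x+H'(u_y)\phi_y)+O(s^2)$ uniformly. So $s\mapsto E^{**}[u+s\phi]$ has derivative $\int T[u](\phi_x+H'(u_y)\phi_y)$ at $s=0$. This gives (iv).

For (v), by (ii), (iii) and a diagonal argument we may take $u$ smooth. Since $0\le W\le C(1+|p|^4)$, the relaxation theorem \cite[Theorem 9.1]{Dacorogna} gives $\phi_j\in W^{1,4}_0((0,1)^2)$ with $\phi_j\to0$ in $L^4$ and $\int W(\nabla u+\nabla\phi_j)\to\int W^{**}(\nabla u)$. By density we may take $\phi_j\in C_c^\infty$, and we extend it periodically. Then $u^\eps=u+\phi_{j(\eps)}$ works if $j(\eps)\to\infty$ slowly enough.
\end{proof}

\subsection{Existence of $u^\eps$ and $u$}
The following proposition is proved in Appendix~\ref{ap:existence}.
\begin{proposition}\label{prop:existence}
For every smooth $u_0^\eps\in X$, equation \eqref{eq:flow} has a global solution $u^\eps\in C([0,\infty);X)\cap C^1((0,\infty);X)$ with $u^\eps(0)=u_0^\eps$, unique in the class \eqref{eq:class}. It is regular for every $t>0$, it satisfies $\partial_tu^\eps=f^\eps[u^\eps]$, and
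\begin{equation}\label{eq:energy}
E^\eps[u^\eps(t)]+\int_0^t\|\partial_tu^\eps\|^2\,ds=E^\eps[u_0^\eps].
\end{equation}
\end{proposition}

If $E^{**}[u_0]<\infty$, we denote by $u$ the gradient flow of the convex functional $E^{**}$ starting at $u_0$ (see Appendix~\ref{ap:convex}). By Lemma~\ref{lem:relaxed}(iv), it solves \eqref{eq:limit} in the sense of distributions, with $T=T[u]$.

\section{Statement of the Results}\label{sec:results}
\begin{theorem}\label{thm:conv}
Let $u_0^\eps\in X$ be smooth, with $E^\eps[u_0^\eps]\le M$ and $u_0^\eps\to u_0$ in $X$. Let $u^\eps$ and $u$ be the corresponding solutions of \eqref{eq:flow} and \eqref{eq:limit}, let $\tau>0$, and put
$$
D=\limsup_{\eps\to0^+}E^\eps[u_0^\eps]-E^{**}[u_0]\ge0.
$$
Then
\begin{equation}\label{eq:stability}
\limsup_{\eps\to0^+}\ \sup_{t\le\tau}\|u^\eps(t)-u(t)\|\le\sqrt{2\tau D}.
\end{equation}
If the data are well prepared, that is $D=0$, then
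$$
u^\eps\to u\ \mbox{ in }C([0,\tau];X),\qquad\partial_tu^\eps\to\partial_tu\ \mbox{ in }L^2((0,\tau)\times\T^2),
$$
and $E^\eps[u^\eps(t)]\to E^{**}[u(t)]$ for every $t\ge0$.

If there is $\xi_0\in\partial E^{**}[u_0]$, and $\|u_0^\eps-u_0\|\le1$, then
\begin{equation}\label{eq:rate}
\sup_{t\le\tau}\|u^\eps(t)-u(t)\|\le C\Big(\eps^{1/8}+\|u_0^\eps-u_0\|^{1/2}+\big(E^\eps[u_0^\eps]-E^{**}[u_0]\big)_+^{1/2}\Big),
\end{equation}
where $C$ also depends on $\|\xi_0\|$.
\end{theorem}

By Lemma~\ref{lem:relaxed}(v), every $u_0$ of finite energy has well prepared approximations. Convergence can fail for $D>0$: when $H(q)=q^2/2$ and $\lambda=\mu=0$, the function $e^{-4\pi^2t}\sin2\pi x$ solves \eqref{eq:flow} for every $\eps$, but does not solve \eqref{eq:limit}. We do not claim that the exponent $1/8$ is optimal.

The main step is a time independent estimate. Fix an even mollifier on $\R$ supported in $[-1,1]$, and let $R_\eps$ denote convolution with it in the variable $y$ only, at scale $\sqrt\eps$.

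\begin{theorem}\label{thm:slope}
Let $u\in X$ be regular with $E^\eps[u]\le M$. Then, for every $z\in X$,
\begin{equation}\label{eq:slope}
E^{**}[R_\eps u]\le E^{**}[z]+\|f^\eps[u]\|\,\|R_\eps u-z\|+C\sqrt\eps\,\big(1+\|f^\eps[u]\|\big).
\end{equation}
In particular, if $u^\eps$ are regular, $u^\eps\to u$ in $X$ and $\sup_\eps E^\eps[u^\eps]<\infty$, then
$$
\liminf_{\eps\to0^+}\|f^\eps[u^\eps]\|\ge|\partial E^{**}|(u):=\sup_{z\ne u}\frac{(E^{**}[u]-E^{**}[z])_+}{\|u-z\|}.
$$
\end{theorem}

The next result does not need well prepared data. It says that there are no wrinkles where the limit is under tension, and that \eqref{eq:limit} holds there.

\begin{theorem}\label{thm:general}
Let $u_0^\eps$ be as in Theorem~\ref{thm:conv}, with any $D\ge0$, and let $Q=(0,\tau)\times\T^2$. Every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges in $C([0,\tau];X)$ to some $\bar u$. Put $T=T[\bar u]$ and $\Omega=\{T>0\}\subset Q$. Along this subsequence,
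$$
u^\eps_y\to\bar u_y,\qquad a[u^\eps]\to T,\qquad\eps u^\eps_{yy}\to0\qquad\mbox{in measure on }\Omega.
$$
Moreover, the distribution $T_x+(H'(\bar u_y)T)_y$ belongs to $L^2(Q)$ and equals $\partial_t\bar u$ a.e.\ in $\Omega$.
\end{theorem}

For the last result we return to \eqref{eq:DG}, with a general $W$ and $d\ge2$. We consider functions of the form $P\cdot x+\tilde u(x)$, with $P\in\R^d$ and $\tilde u\in L^2(\T^d)$, and the energies
$$
F^\eps[u]=\int_{\T^d}W(\nabla u)+\frac{\eps^2}2(\Delta u)^2,\qquad F^{**}[u]=\int_{\T^d}W^{**}(\nabla u),
$$
where $F^{**}=+\infty$ if $\tilde u\notin W^{1,1}$. We say that $W$ has the \emph{convergence property} if the following holds for every $P$. Whenever global smooth solutions $u^\eps$ of \eqref{eq:DG} satisfy $u^\eps(0)\to u_0$ in $L^2$ and $F^\eps[u^\eps(0)]\to F^{**}[u_0]<\infty$, they converge in $L^2$, at every time, to the gradient flow of $F^{**}$ starting at $u_0$.

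\begin{theorem}\label{thm:obstruction}
Let $W\in C^\infty(\R^d)$ satisfy $W(p)/|p|\to\infty$ as $|p|\to\infty$, and let $\Sigma=\{W>W^{**}\}$ be bounded. Suppose that $W$ has the convergence property. Let $P\in\Sigma$ and let $\ell$ be an affine function supporting $W^{**}$ at $P$. Then the compact convex set $K=\{W^{**}=\ell\}$ contains $P$ in its interior, and $W=\ell$ on all of $\partial K$.
\end{theorem}

\begin{remark}
For $d=1$ the conclusion is the common tangent construction and is no restriction. For $d\ge2$ it excludes, for instance, the double well $W(p)=|p-e_1|^2|p+e_1|^2$. Here $W(p')-W(p)-DW(p)\cdot(p'-p)\ge2(|p|^2-1)|p'-p|^2$, so $\Sigma$ lies in the unit ball. We can take $P=0$ and $\ell=0$, but $W$ has only two zeros.
\end{remark}

\section{Preliminaries to the proof of Theorem~\ref{thm:slope}}\label{sec:prelim}
In this section $\eps$ and a regular $u\in X$ are fixed. For regular $v$ we write $a^\pm[v]=a[v]\pm\eps v_{yy}$. We abbreviate
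$$
f=f^\eps[u],\qquad c=H'(u_y),\qquad a^\pm=a^\pm[u],\qquad T^\pm=(a^\pm)_+ .
$$
The linearization of $a^\pm[\cdot]$ at $u$ is
$$
L^\pm\phi=\phi_x+c\,\phi_y\pm\eps\phi_{yy}.
$$
Each formula with double signs stands for two statements, one with the upper signs and one with the lower signs.

\subsection{Two Kato inequalities}
\begin{lemma}\label{lem:kato}
We have
\begin{equation}\label{eq:FP}
(a^\pm)_x+(c\,a^\pm)_y\mp\eps(a^\pm)_{yy}=f.
\end{equation}
Let $\chi^\pm=\mathbf 1_{\{a^\pm>0\}}+\frac12\mathbf 1_{\{a^\pm=0\}}$. If $\phi$ is periodic, $\phi,\phi_x,\phi_y,\phi_{yy}$ are continuous, and $\pm\phi\ge0$, then
\begin{equation}\label{eq:kato}
-\int_{\T^2}T^\pm L^\pm\phi\le\int_{\T^2}\chi^\pm f\phi.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $a[u]$ twice in $y$ gives $a[u]_{yy}=(u_{yy})_x+(c\,u_{yy})_y$. Hence the terms of first order in $\eps$ cancel in the left hand side of \eqref{eq:FP}, and the remaining terms are $f$.

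For $\kappa>0$ let $\beta(s)=\frac12(s+\sqrt{s^2+\kappa^2})$. Then $\beta''\ge0$ and $0\le\beta(s)-s\beta'(s)\le\kappa/2$. Since $u$ is regular, $a^\pm$ and $c_y$ are bounded, and $(a^\pm)_x,(a^\pm)_{yy}\in L^2$. By the chain rule, $B=\beta(a^\pm)$ satisfies
$$
B_x+(cB)_y\mp\eps B_{yy}=\beta'(a^\pm)f+c_y\big(\beta(a^\pm)-a^\pm\beta'(a^\pm)\big)\mp\eps\beta''(a^\pm)\,|(a^\pm)_y|^2 .
$$
We multiply by $\phi$ and integrate. The last term contributes a non-positive amount because $\pm\phi\ge0$. Thus
$$
-\int B\,L^\pm\phi\le\int\beta'(a^\pm)f\phi+\frac\kappa2\int|c_y\phi|.
$$
As $\kappa\to0$, $B\to T^\pm$ uniformly, and $\beta'(a^\pm)\to\chi^\pm$ pointwise and boundedly.
\end{proof}

\subsection{A comparison inequality}
We use the following smooth versions of $\max(s,0)$ and $\min(s,0)$:
$$
\psi^\pm(s)=\pm2\eps\log\big(1+e^{\pm s/2\eps}\big).
$$
Direct computation gives $\pm\psi^\pm\ge0$, $(\psi^\pm)'\in(0,1)$, $\psi^+(s)+\psi^-(s)=s$, and
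\begin{equation}\label{eq:psi}
(\psi^\pm)''=\pm\frac{(\psi^+)'(\psi^-)'}{2\eps},\qquad|\psi^\pm(s)\mp s_\pm|\le2\eps\log2\le\tfrac32\eps.
\end{equation}

\begin{proposition}\label{prop:key}
Let $v\in X$ be smooth, $w=v-u$ and $\theta^\pm=(\psi^\pm)'(w)$, so that $\theta^++\theta^-=1$. Then
\begin{equation}\label{eq:key}
\int_{\T^2}\theta^\pm T^\pm\big(T^\pm-a^\pm[v]\big)+\frac12\int_{\T^2}(\theta^\pm)^2\,T^\pm w_y^2\le\int_{\T^2}\chi^\pm f\,\psi^\pm(w).
\end{equation}
\end{proposition}
\begin{proof}
Since $H''\ge1$, we have $L^\pm w\le a^\pm[v]-a^\pm-\frac12w_y^2$. By \eqref{eq:psi},
$$
L^\pm\big(\psi^\pm(w)\big)=\theta^\pm L^\pm w+\tfrac12\theta^+\theta^-w_y^2\le\theta^\pm\big(a^\pm[v]-a^\pm\big)-\tfrac12(\theta^\pm)^2w_y^2 .
$$
We multiply by $-T^\pm\le0$, note that $T^\pm a^\pm=(T^\pm)^2$, and apply \eqref{eq:kato} with $\phi=\psi^\pm(w)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:slope}}\label{sec:slope}
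\begin{proof}
We have $E^{**}[R_\eps u]\le E^{**}[u]\le M$, so we may assume that $E^{**}[z]\le M$. By Lemma~\ref{lem:relaxed}(ii) we may also assume that $z$ is smooth. We use the notation of Section~\ref{sec:prelim} with $v=R_\eps z$. Lemma~\ref{lem:relaxed} gives $\|u_y\|+\|z_y\|\le C$ and $E^{**}[v]\le E^{**}[z]$. The usual estimates for mollifiers then give
\begin{equation}\label{eq:moll}
\|w_y\|\le C,\qquad\eps\|v_{yy}\|\le C\sqrt\eps,\qquad\|w\|\le\|R_\eps u-z\|+C\sqrt\eps .
\end{equation}
We compare both energies in \eqref{eq:slope} with $\frac12\|b_+\|^2$, where
$$
b=\theta^+a^++\theta^-a^-.
$$

\textbf{Upper bound.} For $s\ge0$ and $r\in\R$ we have $s(s-r)\ge\frac12s^2-\frac12r_+^2$. Also $(a^\pm[v])_+\le T[v]+\eps|v_{yy}|$, and by convexity $b_+^2\le\theta^+(T^+)^2+\theta^-(T^-)^2$. We add the two inequalities \eqref{eq:key}, drop the terms with $w_y^2$, and use $|\psi^+(w)|+|\psi^-(w)|\le|w|+3\eps$. This gives
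$$
\tfrac12\|b_+\|^2\le\tfrac12\big(\|T[v]\|+\eps\|v_{yy}\|\big)^2+\|f\|\,(\|w\|+3\eps).
$$
By \eqref{eq:moll},
\begin{equation}\label{eq:upper}
\tfrac12\|b_+\|^2\le E^{**}[z]+\|f\|\,\|R_\eps u-z\|+C\sqrt\eps\,(1+\|f\|).
\end{equation}

\textbf{Lower bound.} Let $\sigma=\theta^+-\theta^-$, so that $|\sigma|\le1$ and $b=a[u]+\eps\sigma u_{yy}$. By \eqref{eq:psi}, $\eps\sigma_y=\theta^+\theta^-w_y$. Writing $u_{yy}=v_{yy}-w_{yy}$, we find
$$
b=a[u]+\eps\sigma v_{yy}-\eps(\sigma w_y)_y+\theta^+\theta^-w_y^2 .
$$
The last term is non-negative, so
$$
a[u]\le b_++\eps|v_{yy}|+\eps(\sigma w_y)_y .
$$
We apply $R_\eps$ to this inequality. We have $a[R_\eps u]\le R_\eps a[u]$ and $\|R_\eps(\sigma w_y)_y\|\le C\eps^{-1/2}\|w_y\|$. Together with \eqref{eq:moll}, these give
$$
\|T[R_\eps u]\|\le\|b_+\|+C\sqrt\eps .
$$
Since $\|T[R_\eps u]\|\le\sqrt{2M}$, it follows that $E^{**}[R_\eps u]\le\frac12\|b_+\|^2+C\sqrt\eps$. With \eqref{eq:upper}, this proves \eqref{eq:slope}.

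For the last assertion, we may pass to a subsequence along which $\|f^\eps[u^\eps]\|$ converges to a finite lower limit. Since $\|R_\eps u^\eps-u^\eps\|\le C\sqrt\eps$, we can let $\eps\to0$ in \eqref{eq:slope} using the lower semicontinuity of $E^{**}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}
\begin{proof}
Lower semicontinuity and $E^{**}\le E^\eps$ give $E^{**}[u_0]\le M$ and $D\ge0$. For $h>0$, let $E_h$, $J_h$ and $A_h$ be the Moreau envelope, the resolvent and the Yosida approximation associated with $E^{**}$ (see Appendix~\ref{ap:convex}). Put $U=R_\eps u^\eps$ and $f=\partial_tu^\eps$. Then
$$
\|U-u^\eps\|\le C\sqrt\eps,\qquad\|\partial_tU\|\le\|f\|,\qquad E_h[U]\le E^{**}[U]\le E^\eps[u^\eps]\le M.
$$

\textbf{Step 1: $U$ almost follows the gradient flow of $E_h$.} Since $A_hU\in\partial E^{**}[J_hU]$ and $U-J_hU=hA_hU$, Theorem~\ref{thm:slope} with $z=J_hU$ gives
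$$
h\|A_hU\|^2\le E^{**}[U]-E^{**}[J_hU]\le h\|f\|\,\|A_hU\|+C\sqrt\eps\,(1+\|f\|).
$$
By Young's inequality,
$$
\|A_hU\|^2\le\|f\|^2+\frac{C\sqrt\eps}h(1+\|f\|).
$$
Let $r=\partial_tU+A_hU$. The functional $E_h$ is $C^1$ with gradient $A_h$. Expanding the square and using \eqref{eq:energy},
\begin{align}
\frac12\int_0^\tau\|r\|^2dt&=\frac12\int_0^\tau\big(\|\partial_tU\|^2+\|A_hU\|^2\big)dt+E_h[U(\tau)]-E_h[U(0)]\nonumber\\
&\le\int_0^\tau\|f\|^2dt+\frac{C\sqrt\eps}h+E^\eps[u^\eps(\tau)]-E_h[U(0)]\nonumber\\
&=E^\eps[u_0^\eps]-E_h[U(0)]+\frac{C\sqrt\eps}h=:D_{\eps,h}.\label{eq:residual}
\end{align}

\textbf{Step 2: comparison with $u$.} For a.e.\ $t$ we have $\xi=-\partial_tu\in\partial E^{**}[u]$. By the monotonicity of $\partial E^{**}$,
\begin{align*}
\frac12\frac d{dt}\|U-u\|^2&=\langle r,U-u\rangle-\langle A_hU-\xi,J_hU-u\rangle-h\langle A_hU-\xi,A_hU\rangle\\
&\le\|r\|\,\|U-u\|+\frac h4\|\xi\|^2 .
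\end{align*}
By \eqref{eq:convexenergy}, $\int_0^\tau\|\xi\|^2dt\le M$. Integrating the differential inequality and using \eqref{eq:residual}, we obtain
\begin{equation}\label{eq:master}
\sup_{t\le\tau}\|u^\eps(t)-u(t)\|\le\|u_0^\eps-u_0\|+C\sqrt\eps+\sqrt{hM}+\sqrt{2\tau D_{\eps,h}}.
\end{equation}

\textbf{Step 3: conclusions.} Since $E_h$ is continuous and $U(0)\to u_0$, we have
$$
\limsup_{\eps\to0}D_{\eps,h}=D+E^{**}[u_0]-E_h[u_0].
$$
Letting $\eps\to0$ and then $h\to0$ in \eqref{eq:master} proves \eqref{eq:stability}.

If $D=0$, then $u^\eps\to u$ in $C([0,\tau];X)$ for every $\tau$, and $\partial_tu^\eps\rightharpoonup\partial_tu$ in $L^2$. Hence, for every $t$,
$$
\liminf_{\eps\to0}E^\eps[u^\eps(t)]\ge E^{**}[u(t)],\qquad\liminf_{\eps\to0}\int_0^t\|\partial_tu^\eps\|^2\ge\int_0^t\|\partial_tu\|^2 .
$$
By \eqref{eq:energy} and \eqref{eq:convexenergy}, the sum of the two quantities on the left converges to the sum of the two on the right. So each of them converges, and the convergence of $\partial_tu^\eps$ is strong.

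Finally, let $\xi_0\in\partial E^{**}[u_0]$. By \eqref{eq:envelope},
$$
D_{\eps,h}\le E^\eps[u_0^\eps]-E^{**}[u_0]+\|\xi_0\|\big(\|u_0^\eps-u_0\|+C\sqrt\eps\big)+\frac h2\|\xi_0\|^2+\frac{C\sqrt\eps}h .
$$
The choice $h=\eps^{1/4}$ in \eqref{eq:master} gives \eqref{eq:rate}.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}
\begin{proof}
\textbf{Step 1: compactness.} The mean of the periodic part $\tilde u^\eps(t)$ is constant in time. By Lemma~\ref{lem:relaxed}(i), the functions $\tilde u^\eps(t)$ are therefore bounded in $BV(\T^2)$, and hence in $L^\infty_xL^1_y$. Their mollifications in $y$ at a fixed scale $\delta$ are bounded in $BV\cap L^\infty$, so they are precompact in $L^2$. These mollifications lie within $C\delta$ of $\tilde u^\eps(t)$ in $L^2$. Thus all the $u^\eps(t)$ lie in one compact subset of $X$. They are equicontinuous in $t$ by \eqref{eq:energy}, and the Arzel\`a-Ascoli theorem gives a subsequence and a limit $\bar u$, with $E^{**}[\bar u(t)]\le M$.

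Let $v_k=\bar u*\rho_k$, where $\rho_k$ is a standard mollifier in $(x,y)$. Then $a[v_k]\le T*\rho_k$. In $L^2(Q)$ we have $v_k\to\bar u$, $\partial_yv_k\to\bar u_y$ and $T*\rho_k\to T$. Let $v^\eps=v_{k(\eps)}$, where $k(\eps)\to\infty$ so slowly that $\eps v^\eps_{yy}\to0$ in $L^2(Q)$. Then
\begin{equation}\label{eq:veps}
v^\eps-u^\eps\to0,\qquad v^\eps_y\to\bar u_y,\qquad\big(a^\pm[v^\eps]-T\big)_+\to0\qquad\mbox{in }L^2(Q).
\end{equation}
Below we apply Proposition~\ref{prop:key} to $u^\eps(t)$ and integrate in $t$. The functions $T^\pm$ and $f=\partial_tu^\eps$ are bounded in $L^2(Q)$.

\textbf{Step 2: convergence in measure.} Choose numbers $\gamma_\eps\to0^+$ such that $(\eps+\|v^\eps-u^\eps\|_{L^2(Q)})/\gamma_\eps\to0$. Fix a sign and take $v=v^\eps\pm\gamma_\eps$. Then $w\to0$ in $L^2(Q)$, while $\pm w/\eps\to+\infty$ in measure. So $\theta^\pm\to1$ in measure. Put $S^\eps=\theta^\pm T^\pm\le T^\pm$. By \eqref{eq:key} and \eqref{eq:veps},
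\begin{equation}\label{eq:Seps}
\limsup_{\eps\to0}\int_QS^\eps(S^\eps-T)+\tfrac12\theta^\pm S^\eps w_y^2\le0.
\end{equation}
Let $S\ge0$ be a weak limit point of $S^\eps$ in $L^2(Q)$. We have $T^\pm-S^\eps\to0$ in $L^1(Q)$ and $a[u^\eps]\le T^\pm\mp\eps u^\eps_{yy}$, and $\eps u^\eps_{yy}\to0$ in distributions. As in the proof of Lemma~\ref{lem:relaxed}(iii), it follows that $a[\bar u]\le S$, and hence $S\ge T$. Therefore $\liminf\int_QT(S^\eps-T)\ge0$. Subtracting this from \eqref{eq:Seps},
$$
\int_Q(S^\eps-T)^2+\tfrac12\theta^\pm S^\eps w_y^2\to0 .
$$
Consequently $T^\pm\to T$ in measure on $Q$, for both signs, and $u^\eps_y\to\bar u_y$ in measure on $\Omega$. Since $T>0$ on $\Omega$, we also get $a[u^\eps]\pm\eps u^\eps_{yy}\to T$ and $\chi^\pm\to1$ in measure on $\Omega$. This proves the three stated convergences.

\textbf{Step 3: the equation.} Along a further subsequence, $|f|\rightharpoonup g$ in $L^2(Q)$. Fix $\phi\in C_c^\infty(Q)$ and $s>0$, and now take $v=v^\eps+s\phi$ for both signs. Write $L\phi=\phi_x+H'(\bar u_y)\phi_y$. By \eqref{eq:H} and \eqref{eq:veps},
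$$
a^\pm[v]\le T+sL\phi+\tfrac\Lambda2s^2\phi_y^2+o(1),
$$
where $o(1)\to0$ in $L^2(Q)$. We add the two inequalities \eqref{eq:key} and drop the terms with $w_y^2$.

On the left, $\theta^+T^++\theta^-T^-\to T$ in measure, and hence weakly in $L^2(Q)$. Also $\theta^+(T^+)^2+\theta^-(T^-)^2\to T^2$ in measure, so Fatou's lemma applies to this term. On the right, $\psi^\pm(w)\to\pm s\phi_\pm$ in $L^2(Q)$, $\chi^\pm\to1$ in measure on $\Omega$, and $f\rightharpoonup\partial_t\bar u$. We obtain
$$
-s\int_QT\,L\phi-\frac\Lambda2s^2\int_QT\phi_y^2\le s\int_\Omega\partial_t\bar u\,\phi+s\int_{Q\setminus\Omega}g|\phi| .
$$
We divide by $s$, let $s\to0$, and repeat the argument with $-\phi$. It follows that the distribution $T_x+(H'(\bar u_y)T)_y-\mathbf 1_\Omega\partial_t\bar u$ is a function whose modulus is at most $g\mathbf 1_{Q\setminus\Omega}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:obstruction}}\label{sec:obstruction}
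\begin{proof}
By superlinearity, $F^{**}$ is convex, lower semicontinuous in $L^2$ and bounded below, and $K$ is compact. Fix a coordinate vector $e$ and put $g(s)=W(P+se)$. We claim that
\begin{equation}\label{eq:lines}
g^{**}(0)\le W^{**}(P).
\end{equation}

Since $\Sigma$ is bounded, there are $s_1<0<s_2$ with $P+s_ie\notin\Sigma$. Let $\gamma_0$ be a $1$-periodic sawtooth function with slopes $s_1$ and $s_2$, and let $u_0=P\cdot x+\gamma_0(x\cdot e)$. Then $F^{**}[u_0]=\int W(\nabla u_0)$. Let $\gamma^\eps(t,\zeta)$ be the periodic solution of
$$
\partial_t\gamma=\big(g'(\gamma_\zeta)\big)_\zeta-\eps^2\gamma_{\zeta\zeta\zeta\zeta}
$$
whose datum is the mollification of $\gamma_0$ at scale $\eps$. This solution is smooth and global by standard semilinear theory \cite{Henry}. Indeed, the nonlinearity is Lipschitz from bounded sets of $H^2(\T)$ to $L^2(\T)$, and the energy and the conserved mean bound the $H^2$ norm. The function $u^\eps=P\cdot x+\gamma^\eps(t,x\cdot e)$ solves \eqref{eq:DG}.

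At $t=0$, the gradient of $u^\eps$ is bounded and differs from $\nabla u_0$ only on a set of measure $O(\eps)$, where the second derivatives are $O(1/\eps)$. Hence $F^\eps[u^\eps(0)]=F^{**}[u_0]+O(\eps)$. By the convergence property, $u^\eps(t)\to u(t)$, where $u$ is the gradient flow of $F^{**}$. Jensen's inequality gives $F^\eps[u^\eps(t)]\ge g^{**}(0)$. Using the energy identities of the two flows and the weak lower semicontinuity of the dissipation, we get
$$
g^{**}(0)\le\limsup_{\eps\to0}F^\eps[u^\eps(t)]\le F^{**}[u_0]-\int_0^t\|\partial_tu\|_{L^2}^2\,ds=F^{**}[u(t)].
$$
By \eqref{eq:decay} with $z=P\cdot x$, the right hand side is at most $W^{**}(P)+O(1/t)$. Letting $t\to\infty$ proves \eqref{eq:lines}.

Since $P\in\Sigma$, \eqref{eq:lines} implies $g^{**}(0)<g(0)$. As $g$ is superlinear, there are $r_1<0<r_2$ and $\alpha\in(0,1)$ with $\alpha r_1+(1-\alpha)r_2=0$ and
$$
\alpha g(r_1)+(1-\alpha)g(r_2)=g^{**}(0)\le\ell(P).
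$$
Since $W\ge W^{**}\ge\ell$, this forces $W=W^{**}=\ell$ at both points $P+r_ie$. So the convex set $K$ contains points on both sides of $P$ in every coordinate direction, and $P$ is interior to $K$.

The function $\ell$ supports $W^{**}$ at every point of $K$. The same argument therefore shows that every point of $K\cap\Sigma$ is interior to $K$. Thus $W=W^{**}=\ell$ on $\partial K$.
\end{proof}

\appendix
\section{Gradient Flows of Convex Functionals}\label{ap:convex}
The following facts are in \cite[Chapters II and III]{Brezis}. Let $\Phi\not\equiv+\infty$ be convex, lower semicontinuous and bounded below on a Hilbert space, or on a translate of one.

If $\Phi[u_0]<\infty$, there is a unique locally absolutely continuous curve $u$ with $u(0)=u_0$ and $-\partial_tu\in\partial\Phi[u]$ for a.e.\ $t$. It satisfies
\begin{equation}\label{eq:convexenergy}
\Phi[u(t)]+\int_0^t\|\partial_tu\|^2\,ds=\Phi[u_0].
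\end{equation}
Integrating $\frac12\frac d{dt}\|u-z\|^2\le\Phi[z]-\Phi[u]$ gives, for every $z$,
\begin{equation}\label{eq:decay}
\Phi[u(t)]\le\Phi[z]+\frac{\|z-u_0\|^2}{2t}.
\end{equation}

For $h>0$, the Moreau envelope
$$
\Phi_h[z]=\min_v\Big\{\Phi[v]+\frac{\|z-v\|^2}{2h}\Big\}
$$
has a unique minimizer $J_hz$, and $A_hz=(z-J_hz)/h$ belongs to $\partial\Phi[J_hz]$. The functional $\Phi_h$ is $C^1$ with Lipschitz gradient $A_h$, and it increases pointwise to $\Phi$ as $h\downarrow0$. If $\xi_0\in\partial\Phi[u_0]$, then bounding $\Phi$ below by the corresponding affine function gives
\begin{equation}\label{eq:envelope}
\Phi_h[z]\ge\Phi[u_0]+\langle\xi_0,z-u_0\rangle-\frac h2\|\xi_0\|^2 .
\end{equation}

\section{Global Existence for Fixed $\eps$}\label{ap:existence}
Let $\Hs^s$ be the Sobolev space on $\T^2$ with Fourier weight $\omega^s$, where $\omega(k,l)=(1+k^2+l^4)^{1/4}$. In this scale $\partial_y$ has order one and $\partial_x$ has order two. A function $u\in X$ is regular exactly when its periodic part $\tilde u$ lies in $\Hs^4$. Since $\sum\omega^{-r}<\infty$ for $r>3$, the Hausdorff-Young and H\"older inequalities give
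\begin{equation}\label{eq:sobolev}
\Hs^s\subset L^p\quad\mbox{for }2\le p\le\infty,\ s>3\big(\tfrac12-\tfrac1p\big),
\end{equation}
and $\Hs^s\subset C(\T^2)$ for $s>3/2$.

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
With $q=u_y$, equation \eqref{eq:flow} reads
$$
\partial_t\tilde u-\tilde u_{xx}+\eps^2\tilde u_{yyyy}=N(\tilde u):=2H'(q)q_x+\big(H''(q)a[u]+H'(q)^2\big)q_y .
$$
The operator $-\partial_x^2+\eps^2\partial_y^4$ is self-adjoint and non-negative, with domain $\Hs^4$. Its fractional power space of order $15/16$ is $\Hs^{15/4}$. By \eqref{eq:sobolev}, the norm of $\Hs^{15/4}$ controls $u_x$, $q$ and $q_y$ in $L^\infty$, and $q_x$ in $L^{10/3}$. So $N:\Hs^{15/4}\to L^2$ is Lipschitz on bounded sets. By the theory of semilinear equations with a sectorial operator \cite[Section 3.3]{Henry}, there is a unique maximal solution
\begin{equation}\label{eq:class}
\tilde u\in C([0,t_*);\Hs^{15/4})\cap C((0,t_*);\Hs^4)\cap C^1((0,t_*);L^2),
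\end{equation}
and it is unbounded in $\Hs^{15/4}$ if $t_*<\infty$. The functional $E^\eps$ has $L^2$ gradient $-f^\eps$, which is continuous from $\Hs^4$ to $L^2$. Applying the mean value theorem between $u(t)$ and $u(t+h)$ gives $\frac d{dt}E^\eps[u]=-\|\partial_tu\|^2$. Hence \eqref{eq:energy} holds on $[0,t_*)$.

The energy bounds $\|a[u]\|$, $\|q\|$ and $\|q_y\|$. We next bound $\|u_x\|$. From $\frac d{dx}\int q^2dy=-2\int q_yu_x\,dy$ and $\int q\,dy=\mu$, we get
$$
\|q\|_{L^4}^4\le\Big(\sup_x\int q^2dy\Big)\int\sup_yq^2\,dx\le\big(\|q\|^2+2\|q_y\|\,\|u_x\|\big)\big(|\mu|+\|q_y\|\big)^2 .
$$
Therefore
$$
\|u_x\|\le\|a[u]\|+C(1+\|q\|_{L^4}^2)\le C(1+\|u_x\|^{1/2}),
$$
and $\|u_x\|$ is bounded. The mean of $\tilde u$ is conserved, so $\tilde u$ is bounded in $\Hs^2$. By \eqref{eq:sobolev}, $q$ is bounded in $L^5$. Consequently
\begin{align*}
\|N(\tilde u)\|&\le C(1+\|q\|_{L^5})\|q_x\|_{L^{10/3}}+C\big(1+\|a[u]\|+\|q\|_{L^4}^2\big)\|q_y\|_{L^\infty}\\
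&\le C\|\tilde u\|_{\Hs^{15/4}}.
\end{align*}
If $t_*<\infty$, Duhamel's formula gives
$$
\|\tilde u(t)\|_{\Hs^{15/4}}\le C+C\int_0^t(t-s)^{-15/16}\|\tilde u(s)\|_{\Hs^{15/4}}\,ds .
$$
The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} then bounds $\tilde u$ in $\Hs^{15/4}$ on $[0,t_*)$, a contradiction. Thus $t_*=\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBMN} G.~Bellettini, L.~Bertini, M.~Mariani and M.~Novaga. Convergence of the one-dimensional Cahn-Hilliard equation. \emph{SIAM J. Math. Anal.} 44 (2012), 3458--3480.
\bibitem{BM} E.~A. Brener and V.~I. Marchenko. Nonlinear theory of dislocations in smectic crystals: an exact solution. \emph{Phys. Rev. E} 59 (1999), R4752.
\bibitem{Brezis} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{CFP} M.~Caselli, M.~Freguglia and N.~Picenni. On De Giorgi's conjecture about the fourth order regularization of the Perona-Malik equation. arXiv:2612.04136, 2026.
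\bibitem{Dacorogna} B.~Dacorogna. \emph{Direct Methods in the Calculus of Variations}, second edition. Springer, 2008.
\bibitem{DeGiorgi} E.~De Giorgi. Conjectures concerning some evolution problems. \emph{Duke Math. J.} 81 (1996), 255--268.
\bibitem{Demoulini} S.~Demoulini. Young measure solutions for a nonlinear parabolic equation of forward-backward type. \emph{SIAM J. Math. Anal.} 27 (1996), 376--403.
\bibitem{EINP} N.~M. Ercolani, R.~Indik, A.~C. Newell and T.~Passot. The geometry of the phase diffusion equation. \emph{J. Nonlinear Sci.} 10 (2000), 223--274.
\bibitem{GW} L.~Golubovi\'c and Z.-G. Wang. Anharmonic elasticity of smectics A and the Kardar-Parisi-Zhang model. \emph{Phys. Rev. Lett.} 69 (1992), 2535--2538.
\bibitem{Henry} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.
\bibitem{Kato} T.~Kato. Schr\"odinger operators with singular potentials. \emph{Israel J. Math.} 13 (1972), 135--148.
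\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2 (2007), 229--260.
\bibitem{NY} M.~Novack and X.~Yan. Compactness and sharp lower bound for a 2D smectics model. arXiv:2007.07962, 2020.
\bibitem{SS} E.~Sandier and S.~Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg-Landau. \emph{Comm. Pure Appl. Math.} 57 (2004), 1627--1672.
\bibitem{SK} C.~D. Santangelo and R.~D. Kamien. Bogomol'nyi, Prasad, and Sommerfield configurations in smectics. \emph{Phys. Rev. Lett.} 91 (2003), 045506.
\bibitem{Slemrod} M.~Slemrod. Dynamics of measure valued solutions to a backward-forward heat equation. \emph{J. Dynam. Differential Equations} 3 (1991), 1--28.
\end{thebibliography}
\end{document}
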